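# The anti-Ramsey number of matchings in hypergraphs of every uniformity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Özkahya and Young conjectured that $\mathrm{ar}(n,k,M_s)=\mathrm{ex}(n,k,M_{s-1})+2$ whenever $k,s\ge3$ and $n>ks$. Guo, Lu and Peng proved this for $k=3$ and large $n$. We prove it for every $k$ and all $n\ge k^C$, where $C$ is an absolute constant. The proof does not use the value of the Turán number. In the same range we determine the anti-Ramsey number of a perfect matching in terms of a constant depending only on $k$. We evaluate this constant for $k\le5$ and for all large $k$. It depends on the prime factorization of $\lfloor k/2\rfloor+1$.

## 1. Introduction

A *$k$-graph* is a $k$-uniform hypergraph, which we identify with its edge set. Its matching number is denoted by $\nu$. Let $M_s$ be the matching with $s$ edges, and let $\mathrm{ex}(n,k,M_s)$ be the largest size of an $n$-vertex $k$-graph without $M_s$. A family is *rainbow* if its members have distinct colors. The *anti-Ramsey number* $\mathrm{ar}(n,k,M_s)$ is one more than the largest number of colors in an edge-coloring of the complete $k$-graph $K_n^k$ with no rainbow $M_s$.

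### Previous results

Özkahya and Young [12] conjectured that
$$\mathrm{ar}(n,k,M_s)=\mathrm{ex}(n,k,M_{s-1})+2\qquad(k,s\ge3,\ n>ks).\tag{1}$$
Frankl and Kupavskii [9] proved (1) for $n\ge sk+(s-1)(k-1)$. Guo, Lu and Peng [11] covered the remaining range for $k=3$ and large $n$.

For perfect matchings ($n=ks$), Guo, Lu and Peng gave the bound
$$\mathrm{ar}(n,k,M_s)\ge\binom{n-k-1}{k}+\binom{k}{\lfloor k/2\rfloor+1}+2.\tag{2}$$
They proved equality for $k=3$ and large $n$, and left open whether it holds for $k\ge4$.

The value of $\mathrm{ex}(n,k,M_s)$ is the subject of the Erdős Matching Conjecture. A recent preprint of Chi, Sun and Wang [5] proves that conjecture for fixed $k$ and sufficiently large $s$. We do not use their result, and we allow $k$ to grow as a small power of $n$.

### New results

Let $W$ be a set of size $k+1$. Call a coloring $\chi$ of the nonempty proper subsets of $W$ *admissible* if $\chi(A)=\chi(W\setminus A)$ for all $A$, and no partition of $W$ into three nonempty parts is rainbow. Let $g(k)$ be the largest number of colors in an admissible coloring.

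**Theorem 1.** *There is an absolute constant $C$ such that the following hold for all $k,s\ge3$ and $n\ge k^C$.*

*(a) If $n>ks$, then $\mathrm{ar}(n,k,M_s)=\mathrm{ex}(n,k,M_{s-1})+2$.*

*(b) If $n=ks$, then $\mathrm{ar}(n,k,M_s)=\binom{n-k-1}{k}+g(k)+1$.*

Define $\rho$ on the positive integers by $\rho(ab)=\rho(a)+\rho(b)$, $\rho(2)=\rho(3)=1$, and $\rho(p)=2$ for primes $p\ge5$.

**Theorem 2.** *Let $k\ge2$ and $q=\lfloor k/2\rfloor+1$. Then*
$$g(k)\ge\binom kq+\rho(q),$$
*with equality for $k\le5$ and for all sufficiently large $k$.*

Since $\rho(q)\ge2$ for $q\ge4$, this answers the question of [11] for every $k\geq 3$: **for large $n$, the bound (2) is sharp if and only if $k\le5$.**

We do not prove (1) for $n<k^C$, and we do not compute $C$. For finitely many $k\ge6$, we leave open whether equality holds in Theorem 2.

Sections 2–5 prove Theorem 1. Section 6 proves Theorem 2.

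## 2. Lower bounds and setup

For the lower bound in (a), give distinct colors to the edges of an extremal $M_{s-1}$-free $k$-graph, and give one further color to all other edges.

For (b), fix a set $W$ of $k+1$ vertices and an admissible coloring $\chi$ with $g(k)$ colors. Give each edge $e$ meeting $W$ the color $\chi(e\cap W)$, and give all other edges distinct new colors. This uses $\binom{n-k-1}k+g(k)$ colors.

A rainbow perfect matching would give a rainbow partition $P_1,\dots,P_t$ of $W$ with $t\ge2$. Admissibility excludes $t=2$ and $t=3$. If $t\ge4$, then $\chi(P_1\cup P_2)\in\{\chi(P_1),\chi(P_2)\}$, so merging these two parts gives a rainbow partition with $t-1$ parts. By induction no rainbow partition exists.

**Setup for the upper bounds.** Suppose that no constant $C$ works. Then there is a sequence of counterexamples with $n\to\infty$ and $k=n^{o(1)}$. Each is a coloring $c$ of $K_n^k$, on a vertex set $V$, that has no rainbow $M_s$ and whose number of colors is at least the value claimed in Theorem 1. Let $G$ consist of one edge of each color, so that $\nu(G)\le s-1$.

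Asymptotic statements in Sections 3–5 refer to this sequence. We write $o^*(X)$ for a quantity whose absolute value is at most $n^{-\alpha}X$ for some fixed $\alpha>0$ and all sufficiently late terms. This notation absorbs factors $n^{o(1)}$, and in particular fixed powers of $k$. By Markov's inequality, if $n$ nonnegative numbers have sum $o^*(nX)$, then all but $o^*(n)$ of them are uniformly $o^*(X)$.

Put
$$N=\binom nk,\qquad D=\binom{n-1}{k-1}=\frac{kN}n,\qquad D_2=\binom{n-2}{k-2}\le\frac{kD}n,\qquad \varepsilon=1-\frac{ks}n.$$
As $k\ge3$, we have $n=o^*(D)$. After passing to a subsequence, either $\varepsilon=o^*(1)$ or $\varepsilon=n^{-o(1)}$. We derive a contradiction in each case.

## 3. The case $\varepsilon=o^*(1)$

This section adapts the approach of [11, Section 5]. Let $\ell=n-ks=o^*(n)$ and $u=k(s-1)-1$. Since $\mathrm{ex}(n,k,M_{s-1})\ge\binom uk$, we have $|G|\ge\binom uk$ in both parts of Theorem 1. For a contradiction it suffices to prove
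$$|G|\le\binom uk+\begin{cases}1,&\ell\ge1,\\ g(k),&\ell=0.\end{cases}\tag{3}$$

We have $|G|\ge N-(\ell+k+1)D=N-o^*(N)$. So there is a set $R$ of $o^*(n)$ vertices outside which all degrees in $G$ are $(1-o^*(1))D$. Let
$$W=\{v:d_G(v)<D/(4k)\}\subseteq R,\qquad a=|W|-\ell.$$

**Lemma 3.** *No rainbow matching of $K_n^k$ covers $a$ or more vertices of $W$.*

*Proof.* Suppose that $M$ does. We may assume that all its edges meet $W$, so $|M|=o^*(n)$. Obtain $G'$ from $G$ by deleting the $|M|=o^*(D)$ edges whose colors occur in $M$.

Extend $M$ greedily by edges of $G'$ until it covers $R\setminus W$. This is possible because the $o^*(n)$ vertices used at any stage block only $o^*(n)D_2=o^*(D)$ edges through a given unused vertex.

At most $\ell$ vertices of $R$ remain uncovered. Discard them and at most $k-1$ other uncovered vertices, so that the set $V'$ of remaining uncovered vertices has size divisible by $k$. Then $|V'|=n-o^*(n)$, and each vertex of $V'$ lies in only $o^*(D)$ non-edges of $G'$.

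We show that $G'[V']$ has a perfect matching by a switching argument (compare [7]). Partition $V'$ into $k$-sets, as many as possible of which are edges of $G'$. Suppose that some part $P$ is not an edge. Choose $k-1$ other parts at random, and randomly repartition these $k$ parts into $k$ transversals.

For each $v\in P$, the new part containing $v$ is uniformly distributed over
$$\binom{|V'|/k-1}{k-1}k^{k-1}\ge D/2$$
sets. So with positive probability all $k$ new parts are edges, contrary to the choice of the partition.

Adding this perfect matching to $M$ gives a rainbow matching that misses at most $\ell+k-1$ vertices. It has at least $s$ edges, a contradiction. ∎

A single edge can cover $\min(k,|W|)$ vertices of $W$, so $a\ge k+1$. Moreover, fewer than $a$ vertices of $W$ have degree greater than $kaD_2$ in $G$. Otherwise we could greedily cover $a$ of them by a matching of $G$. Hence
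$$|G|\le\binom{n-|W|}k+\frac{aD}{4k}+|W|\,kaD_2\le\binom{ks-a}k+\frac{aD}{3k}.$$
If $a\ge k+2$, then
$$\binom uk-\binom{ks-a}k\ge(a-k-1)\binom{n-|W|}{k-1}\ge(1-o^*(1))\frac{aD}{k+2}>\frac{aD}{3k},$$
contrary to $|G|\ge\binom uk$. Thus $a=k+1$, so $|W|=\ell+k+1$ and $|V\setminus W|=u$.

It remains to count the colors on edges meeting $W$. By Lemma 3, two disjoint edges that together contain at least $k+1$ vertices of $W$ have the same color.

Suppose that $e\cap W=e'\cap W=A\ne\emptyset$. Choose an edge disjoint from $e\cup e'$ that contains $k+1-|A|$ vertices of $W$. Comparing with this edge gives $c(e)=c(e')$. So $c(e)=\chi(e\cap W)$ for some coloring $\chi$ of the subsets of $W$ of sizes $1,\dots,k$.

Let $\ell\ge1$, and let $\emptyset\ne A\subset A'\subset W$ with $|A'|=|A|+1\le k$. There is a set $B\subseteq W\setminus A'$ of size $k+1-|A|$, and then $\chi(A)=\chi(B)=\chi(A')$. It follows that $\chi$ is constant.

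Let $\ell=0$. The parts of any partition of $W$ into two or three nonempty sets extend to pairwise disjoint edges by adding vertices outside $W$. So $\chi$ is admissible by Lemma 3.

This proves (3) and completes the first case.

## 4. Rounding and approximate covers

For fixed $k$, spread-out fractional matchings are usually rounded by the Rödl nibble. We need an error term that is polynomial in $k$, so we round one coordinate at a time instead. Write $x_+=\max(x,0)$.

**Lemma 4.** *Let $k\ge2$ and $A\ge1$. Let $V_1,\dots,V_k$ be disjoint sets with at most $n$ elements in total, and let*
$$y:V_1\times\dots\times V_k\to[0,A(k/n)^{k-1}].$$
*Let $Y$ be the total weight, let $y(v)$ be the total weight of the tuples containing $v$, and put $\Delta=\sum_v(y(v)-1)_+$. Then the support of $y$ contains at least*
$$Y-2\Delta-8k\sqrt A\,n^{3/4}$$
*pairwise disjoint tuples.*

*Proof.* We may assume $Y\ge1$. Let $t=\lfloor Y\rfloor$ and $h=\lceil\sqrt n\rceil$. Split each $V_j$ into at most $h$ *blocks*, each of size at most $h$. Let $X=(X_1,\dots,X_k)$ have law $y/Y$. We regard laws on $V_j$ as vectors and write $\|\cdot\|$ for the Euclidean norm.

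*A second moment bound.* Fix $j$. There are at most $(n/(k-1))^{k-1}\le3(n/k)^{k-1}$ choices $P$ for the coordinates other than $j$. Omitting terms with zero denominator, we have
$$\mathbb E\,\big\|\mathrm{Law}(X_j\mid X_i,\ i\ne j)\big\|^2=\frac1Y\sum_P\frac{\sum_{v\in V_j}y(P,v)^2}{\sum_{v\in V_j}y(P,v)}\le\frac{3A}Y.$$
If we also condition on the block of $X_j$, the same calculation gives $3Ah/Y$. By Jensen's inequality,
$$\mathbb E\,\|\mathrm{Law}(X_j\mid X_{<j})\|^2\le\frac{3A}Y,\qquad \mathbb E\,\|\mathrm{Law}(X_j\mid X_{<j},\text{ block of }X_j)\|^2\le\frac{3Ah}Y.\tag{4}$$

*The process.* We construct random tuples $X^1,\dots,X^t$ in $k$ rounds. Round $j$ has two steps.

**Step 1.** Independently for each $a\le t$, choose a block $B^a\subseteq V_j$ according to the law of the block of $X_j$ given $X_{<j}=X^a_{<j}$. Let $p^a$ be the law of $X_j$ given $X_{<j}=X^a_{<j}$ and $X_j\in B^a$. Put $\Lambda_j=\sum_ap^a$.

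**Step 2.** For each block $B$, let $I_B$ consist of the first $h$ indices $a$ with $B^a=B$, or of all of them if there are fewer. The matrix $(p^a(v))_{a\in I_B,\,v\in B}$ has row sums $1$. Call its column sums $\lambda_v$.

By integrality of bipartite transportation polytopes, this matrix is a convex combination of $0$–$1$ matrices with row sums $1$ and column sums in $\{\lfloor\lambda_v\rfloor,\lceil\lambda_v\rceil\}$. Sample one such matrix according to this combination, and use it to assign the vertices $X^a_j$ for $a\in I_B$. Do this independently for different blocks. For each index $a$ in no $I_B$, sample $X_j^a$ independently from $p^a$.

In this round, *mark* all indices that lie in no $I_B$. Also, for each $B$ and $v\in B$, mark all but one of the indices in $I_B$ assigned to $v$. Marked indices still take part in later rounds.

At every step, given the whole history, the new choice for index $a$ has the conditional law prescribed by $X$ and the earlier choices for that index. In particular, each $X^a$ has the law of $X$. The tuples whose indices are never marked are pairwise disjoint.

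*Counting marks.* Exactly $\sum_{v\in B}\Lambda_j(v)$ indices choose $B$, and $|B|\le h$. So round $j$ has at most $\sum_v(\Lambda_j(v)-1)_+$ marks of the first kind. Given the history up to and including Step 1, the expected number of marks of the second kind is $\sum_v(\lambda_v-1)_+$. As $\lambda_v\le\Lambda_j(v)$, the expected number of marks in round $j$ is at most
$$2\,\mathbb E\sum_{v\in V_j}(\Lambda_j(v)-1)_+.\tag{5}$$

Fix $j$. At each time, let $\pi^a$ be the law of $X_j$ conditioned on agreeing with the choices made so far for index $a$. Each $\pi^a$ is a martingale with respect to the whole history. Their sum starts at the vector $Z$ with $Z(v)=ty(v)/Y\le y(v)$, and equals $\Lambda_j$ after Step 1 of round $j$.

At any step, given the history, the increments of the $\pi^a$ have mean zero and split into independent groups of at most $h$ indices. By Cauchy–Schwarz, the expected squared norm of their sum is at most $h$ times the sum of their expected squared norms.

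Martingale increments at different steps are orthogonal. So, by (4), rounds $1,\dots,j-1$ together contribute at most $h\cdot t\cdot3A/Y$ to $\mathbb E\|\Lambda_j-Z\|^2$. In Step 1 of round $j$ all increments are independent, so that step contributes at most $t\cdot3Ah/Y$. Hence
$$\mathbb E\|\Lambda_j-Z\|^2\le6Ah,\qquad \mathbb E\sum_{v\in V_j}|\Lambda_j(v)-Z(v)|\le\sqrt{6Ahn}\le\sqrt{12A}\,n^{3/4}.$$
Summing (5) over $j$, the expected number of marks is at most $2\Delta+7k\sqrt A\,n^{3/4}$. Since $t\ge Y-1$, the lemma follows. ∎

For vertex weights $w$, write $w(T)=\sum_{v\in T}w(v)$. Our use of fractional covers follows Alon et al. [1]. For fixed $k$, an approximate cover lemma appears in [4, Lemma 3.2]. The next lemma allows $k$ to grow, and it also controls the weight of the vertices missed by a prescribed maximum matching.

**Lemma 5.** *Let $M$ be a maximum matching of $G$, and let $S$ be the set of vertices it misses. There is $w:V\to[0,\infty)$ such that $w(e)\ge1$ for all but $o^*(N)$ edges $e\in G$, and*
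$$w(V)+\frac{w(S)}{k-1}\le|M|+o^*(n).$$

*Proof.* Let $K=n^{1/10}$. Put $b(v)=1$ for $v\in S$ and $b(v)=1-1/k$ otherwise. Let $(x_e)_{e\in G}$ maximize $\sum_ex_e$ subject to
$$0\le x_e\le K/D,\qquad\sum_{e\ni v}x_e\le b(v)\quad(v\in V),$$
and let $\tau$ be the maximum. We first show that
$$\tau\le(1-1/k)|M|+o^*(n).\tag{6}$$

Select each edge of $M$ with probability $1/k$, and give each vertex a uniform label in $\{1,\dots,k\}$, all independently. Let $V_i$ be the set of vertices with label $i$ that lie in no selected edge. An edge $e$ is *transversal* if it has one vertex in each $V_i$. The probability of this is
$$\theta_e\ge(1-1/k)^k\frac{k!}{k^k}\ge\frac{k!}{4k^k}.$$
Set $y_e=x_e/\theta_e$ for transversal $e\in G$, and $y_e=0$ otherwise. Since $D\ge n^{k-1}/(2(k-1)!)$ for large $n$, Lemma 4 applies with $A=8K$. In its notation, $\mathbb EY=\tau$.

Fix $v$ and $i$, and condition on $v\in V_i$. This event has probability $b(v)/k$. By symmetry of the labels, an edge $e\ni v$ is now transversal with probability $\theta_e/b(v)$. So the conditional mean of $y(v)$ is at most $1$.

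In every outcome, the edges containing $v$ and another given vertex have total $y$-weight at most
$$A(k/n)^{k-1}\big(n/(k-2)\big)^{k-2}\le8Ak/n.$$
Changing one of the at most $2n$ remaining random choices affects at most $k$ vertices, so it changes $y(v)$ by at most $8Ak^2/n$. By the Efron–Stein inequality, the conditional standard deviation of $y(v)$ is at most $8Ak^2/\sqrt n$. Thus $\mathbb E\Delta\le8Ak^2\sqrt n=o^*(n)$.

The selected edges and the matching from Lemma 4 together form a matching of $G$. Taking expectations gives $|M|\ge|M|/k+\tau-o^*(n)$, which is (6).

By linear programming duality, there is $w_0\ge0$ with
$$\Big(1-\frac1k\Big)w_0(V)+\frac{w_0(S)}k+\frac KD\sum_{e\in G}(1-w_0(e))_+=\tau.$$
As $\tau\le n/k$, the sum over $e$ is at most $N/K$. So at most $K^{-1/2}N$ edges of $G$ have $w_0(e)<1-K^{-1/2}$. By (6), the function $w=w_0/(1-K^{-1/2})$ is as required. ∎

## 5. The case $\varepsilon=n^{-o(1)}$

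Let $f(r)$ be the largest size of a $k$-graph on $V$ with $\nu\le r$. In this case $n>ks$, so
$$|G|\ge f(s-2)+2\qquad\text{and}\qquad\nu(G)=s-1.$$
We need only two facts about $f$:
$$f(r+1)-f(r)\le kD\quad(r\ge0),\qquad f(r+1)-f(r)\ge\varepsilon D\quad(0\le r<s).\tag{7}$$
For the first, delete all edges meeting one edge of an extremal $k$-graph.

For the second, let $F$ attain $f(r)$. Averaging over all matchings of size $\lfloor n/k\rfloor$ in $K_n^k$ gives
$$\frac{|F|}N\le \frac r{\lfloor n/k\rfloor}\le \frac{k(r+1)}n\le1-\varepsilon.$$
So some vertex has degree at most $(1-\varepsilon)D$ in $F$. Adding all edges through it raises the matching number by at most one.

For $w\ge0$, let $H_w$ be the $k$-graph of all $k$-sets $e\subseteq V$ with $w(e)\ge1$. Then $\nu(H_w)\le w(V)$. Degrees in $H_w$ are nondecreasing in the weight of the vertex, so every vertex of weight zero has minimum degree.

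**Lemma 6.** *Let $M$ be an $(s-1)$-matching of $G$, and let $S$ be the set of vertices it misses. There is $w\ge0$, vanishing on $S$, such that $|G\triangle H_w|=o^*(N)$.*

*Proof.* Let $w_1$ be given by Lemma 5. Then
$$f(\lfloor w_1(V)\rfloor)\ge|H_{w_1}|\ge f(s-2)-o^*(N).$$
By (7) and $\varepsilon=n^{-o(1)}$, this forces $w_1(V)\ge s-o^*(n)$. The inequality in Lemma 5 now gives $w_1(S)\le\eta^2n$ for some positive $\eta=o^*(1)$.

Put $w=0$ on $S$ and $w=w_1/(1-k\eta)$ elsewhere. At most $\eta n$ vertices of $S$ have $w_1$-weight greater than $\eta$. Every edge of $H_{w_1}$ avoiding these vertices lies in $H_w$. Hence $|G\setminus H_w|=o^*(N)$.

Also $w(V)\le s+o^*(n)$, so (7) gives $|H_w|\le f(s-2)+o^*(N)\le|G|+o^*(N)$. The two estimates prove the lemma. ∎

If $H$ is such a $k$-graph $H_w$, then $\sum_v|d_G(v)-d_H(v)|=o^*(nD)$. So all but $o^*(n)$ vertices satisfy $|d_G(v)-d_H(v)|=o^*(D)$. Call these vertices *$H$-typical*. Since $|S|\ge\varepsilon n$, almost all vertices of $S$ are $H$-typical.

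**Two differently colored edges on vertices of low degree.** Take an $(s-1)$-matching $M$ of $G$, with $S$ and $H=H_w$ as in Lemma 6. Let $d$ be the minimum degree of $H$. Choose a $k$-set $e\subseteq S$ of $H$-typical vertices.

Deleting the edge of color $c(e)$ from $G$ leaves more than $f(s-2)$ edges. So $G$ has an $(s-1)$-matching $M'$ that avoids the color $c(e)$. Apply Lemma 6 to $M'$ to obtain $S'$ and $H'$, and let $d'$ be the minimum degree of $H'$. Some $v\in S$ is typical for both $H$ and $H'$, so
$$d'\le d_{H'}(v)\le d+o^*(D).$$

Choose a $k$-set $e'\subseteq S'\setminus e$ of $H'$-typical vertices. The $s$-matching $M'\cup\{e'\}$ is not rainbow, so $c(e')$ occurs in $M'$. In particular $c(e')\ne c(e)$. Every vertex of $T=e\cup e'$ has degree at most $d+o^*(D)$ in $G$.

Let $F$ consist of the edges of $G$ that avoid $T$ and have neither of the colors $c(e),c(e')$. An $(s-2)$-matching of $F$ would form a rainbow $M_s$ with $e$ and $e'$. Therefore
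$$\nu(F)\le s-3,\qquad|F|\ge|G|-2kd-o^*(D).\tag{8}$$

**Restoring the lost edges.** Number the vertices of $V\setminus T$ as $1,\dots,n-2k$ in order of nonincreasing weight $w$. The $k$-graph $H_0=H[V\setminus T]$ is *shifted*: replacing a vertex of an edge by a smaller vertex outside that edge gives another edge.

For $i<j$, the standard shift replaces $j$ by $i$ in each edge containing $j$ but not $i$, unless the resulting set is already an edge. Shifts preserve size and do not increase $\nu$, and repeated shifts produce a shifted $k$-graph [8]. Let $F^*$ be a shifted $k$-graph obtained from $F$ in this way.

As $H_0$ is shifted, a shift cannot decrease the number of edges lying in $H_0$. Hence
$$|H_0\setminus F^*|\le|H_0\setminus F|=o^*(N).$$
All degrees in $H_0$ are at least $d-2kD_2$. Exactly $\varepsilon n$ vertices of $V\setminus T$ have number greater than $k(s-2)$. By averaging, one of them, say $z$, satisfies
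$$d_{F^*}(z)\ge d-2kD_2-\frac{k\,|H_0\setminus F^*|}{\varepsilon n}=d-o^*(D).$$

Form $F'$ from $F^*$ by adding the edge $(P\setminus\{z\})\cup\{v\}$ for every $v\in T$ and every $P\in F^*$ containing $z$. By (8), $|F'|\ge|G|-o^*(D)$.

We claim that $\nu(F')\le s-3$. Suppose that $F'$ has an $(s-2)$-matching, using $j$ vertices of $T$. This matching misses at least $j$ of the vertices $1,\dots,k(s-2)$, all of which are smaller than $z$. Replace its vertices in $T$ by distinct such vertices. Since $F^*$ is shifted, the result is an $(s-2)$-matching of $F^*$, contrary to (8).

It follows from (7) that
$$|G|-o^*(D)\le|F'|\le f(s-3)\le f(s-2)-\varepsilon D<|G|-\varepsilon D.$$
This contradicts $\varepsilon=n^{-o(1)}$ and completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

### 6.1 Colorings of cyclic groups

Call a coloring $\psi$ of $\mathbb Z_q\setminus\{0\}$ *balanced* if $\psi(-x)=\psi(x)$ for all $x$ and no solution of $x+y+z=0$ is rainbow. The following is a form of the result of Bevilacqua et al. [2] on rainbow Schur triples. We include a short proof.

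**Lemma 7.** *For $q\ge2$, the largest number of colors in a balanced coloring is $\rho(q)$.*

*Proof.* Take subgroups $\mathbb Z_q=\Gamma_0>\Gamma_1>\dots>\Gamma_t=0$ with $\Gamma_{i-1}/\Gamma_i\cong\mathbb Z_{p_i}$ and $p_i$ prime. Color $x\in\Gamma_{i-1}\setminus\Gamma_i$ by its level $i$ and by whether its image in $\mathbb Z_{p_i}$ is $\pm1$. This symmetric coloring uses $\rho(q)$ colors.

In a zero-sum triple, the smallest level occurs at least twice. If it occurs exactly twice, those two elements have opposite images and hence the same color. If it occurs three times, at most two colors are available. So the coloring is balanced.

For the upper bound we use induction on $q$. If a balanced coloring $\psi$ has at most two colors, then it has at most $\min(2,\lfloor q/2\rfloor)\le\rho(q)$ colors.

Otherwise, color each edge $xy$ of the complete graph on $\mathbb Z_q$ by $\psi(x-y)$. There is no rainbow triangle. By Gallai's theorem [10], the vertices can be partitioned into at least two parts with at most two colors in total between the parts. So some color $\alpha$ forms a disconnected graph on $\mathbb Z_q$. The elements of color $\alpha$ therefore generate a nonzero proper subgroup $\Gamma$.

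If $x\notin\Gamma$ and $\psi(y)=\alpha$, then neither $x$ nor $x+y$ has color $\alpha$, so $\psi(x+y)=\psi(x)$. Thus $\psi$ is constant on each coset other than $\Gamma$, and it induces balanced colorings of $\Gamma$ and of $\mathbb Z_q/\Gamma$. It has at most $\rho(|\Gamma|)+\rho(q/|\Gamma|)=\rho(q)$ colors. ∎

### 6.2 The construction

Give all elements of $W$ weight $1$, except that one element has weight $2$ if $k$ is even. The total weight is $2q$. There are exactly $\binom kq$ complementary pairs of sets of weight $q$. Give each pair its own color.

Let $\psi$ be a balanced coloring of $\mathbb Z_q\setminus\{0\}$ with $\rho(q)$ further colors. Give every other nonempty proper subset, of weight $j$ say, the color $\psi(j\bmod q)$. All colors are used, and complementary sets have the same color.

In a partition of $W$ into three nonempty parts, at most one part has weight $q$. If one does, the other two have opposite weights modulo $q$ and share a color. If none does, the three weights form a zero-sum triple of nonzero residues, which is not rainbow. So the coloring is admissible, and $g(k)\ge\binom kq+\rho(q)$.

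### 6.3 Reduction to even $k$, and small cases

Let $k\ge3$, let $\chi$ be admissible, and fix distinct $x,y\in W$. After identifying $x$ with $y$, the sets containing both or neither give an admissible coloring on $k$ points. So they have at most $g(k-1)$ colors.

For each remaining color, choose a set of that color containing $x$ but not $y$. The chosen sets form an antichain, since $A\subsetneq B$ would give the rainbow partition $(A,B\setminus A,W\setminus B)$. By Sperner's theorem,
$$g(k)\le g(k-1)+\binom{k-1}{\lfloor(k-1)/2\rfloor}.$$
As $\binom{2r}{r+1}+\binom{2r}r=\binom{2r+1}{r+1}$, equality in Theorem 2 for $k=2r$ implies equality for $k=2r+1$.

From now on let $k=2r$, $m=|W|=2r+1$ and $q=r+1$, and let $\chi$ be admissible. For each color choose a smallest set of that color, called its *representative*. Representatives have size at most $r$, and they have two properties.

**(P1)** *If $B$ is a representative and $\emptyset\ne A\subsetneq B$, then $\chi(A)=\chi(B\setminus A)$.*

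Indeed, both sets are smaller than $B$, so neither has the color $\chi(B)=\chi(W\setminus B)$.

**(P2)** *The representatives of size greater than $m/3$ form an intersecting antichain.*

Let $A,B$ be two of them. If $A\subsetneq B$, then $|B\setminus A|<|A|$, and (P1) contradicts the choice of $A$. If they are disjoint, then $W\setminus(A\cup B)$ is nonempty and smaller than both, which gives a rainbow partition.

For $k=2$, the three singletons are not rainbow, so $g(2)\le2$.

For $k=4$, we must show $g(4)\le5$. By (P2), the representatives of size two form a star or a triangle. By (P1), the two singletons in any such representative have the same color. In the case of a star with $j\ge0$ edges, the singletons thus have at most $5-j$ colors, and there are at most five colors in all.

In the case of a triangle, let $W=\{1,\dots,5\}$ with the triangle on $\{1,2,3\}$. More than five colors would require $\chi(3),\chi(4),\chi(5)$ to be distinct. Then $\chi(34)\in\{\chi(3),\chi(4)\}$, and the partition $(12,34,5)$ is rainbow.

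This proves equality in Theorem 2 for $k\le5$.

### 6.4 Large even $k$

Put $E=\binom{2r}{r-1}=\binom kq$. We use two published results.

* **Bollobás [3].** If $\mathcal A$ is an intersecting antichain of nonempty subsets of an $m$-set, all of size at most $m/2$, then $\sum_{A\in\mathcal A}\binom{m-1}{|A|-1}^{-1}\le1$.

* **Das and Tran [6, Theorem 1.2], special case.** There is an absolute constant $C_0$ with the following property. Let $\mathcal B$ be an intersecting family of $r$-subsets of a set of size $m=2r+1$. If $|\mathcal B|=(1-\delta)E$ and $0\le\delta\le1/(800C_0^2m)$, then for some element $z$, all but at most $C_0m\delta E$ of the $E$ sets of size $r$ containing $z$ belong to $\mathcal B$.

Let $\mathcal B$ be the family of representatives of size $r$, and write $|\mathcal B|=(1-\delta)E$. By (P2) and Bollobás's inequality, $\delta\ge0$, and the number of representatives of size strictly between $m/3$ and $r$ is at most
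$$\delta\binom{2r}{r-2}=\delta E\,\frac{r-1}{r+2}.$$
Let $a$ be the number of representatives of size at most $m/3$. The total number of colors is at most
$$E-\frac{3\delta E}{r+2}+a.\tag{9}$$

Let $J$ be the number of subsets of $W$ of size at most $m/3$. Then $a\le J$, and $J/E$ is exponentially small in $m$. We may assume that (9) exceeds $E$, so $\delta\le mJ/E$. For large $r$ the Das–Tran theorem applies and gives an element $z$. Put $\Omega=W\setminus\{z\}$ and $\gamma=C_0m\delta$. For large $r$ we have $3m\gamma<1$.

**Each layer has a dominant color.** Fix $1\le j\le r-1$. Let $A,P\subseteq\Omega$ be uniformly random disjoint sets of sizes $j$ and $r-1-j$. With probability at least $1-\gamma$, the set $A\cup P\cup\{z\}$ lies in $\mathcal B$. In that case (P1) gives $\chi(A)=\chi(P\cup\{z\})$.

Call two $j$-subsets of $\Omega$ *adjacent* if they differ by exchanging one element. Given a uniformly random adjacent pair, choose $P$ at random disjoint from both. By the previous paragraph, the pair has different colors with probability at most $2\gamma$.

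Now join two independent uniform $j$-subsets of $\Omega$ by a uniformly random shortest path of adjacent sets. The path has at most $j$ steps. Given its length, each step is a uniform adjacent pair, by symmetry. So the two sets have different colors with probability at most $2j\gamma$.

Hence there is a color $\psi(j)$ such that
$$\Pr[\chi(A)\ne\psi(j)]\le2j\gamma\le m\gamma,\qquad\Pr[\chi(P\cup\{z\})\ne\psi(j)]\le(2j+1)\gamma\le m\gamma.\tag{10}$$
Define also $\psi(r)=\psi(1)$. Then $\psi$ is a coloring of $\mathbb Z_q\setminus\{0\}$.

**The coloring $\psi$ is balanced.** Let $2\le j\le r-1$, and take random disjoint $A,A'\subseteq\Omega$ of sizes $j$ and $q-j$. Then $W\setminus(A\cup A')$ is a uniform $r$-set containing $z$. By (10), with positive probability it belongs to $\mathcal B$ while $\chi(A)=\psi(j)$ and $\chi(A')=\psi(q-j)$.

Both $A$ and $A'$ are smaller than this representative, so neither has its color. Admissibility gives $\psi(j)=\psi(q-j)$. Thus $\psi$ is symmetric.

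Next take a zero-sum triple of nonzero residues. After negating it if necessary, it is represented by positive integers $i\le j\le l$ with sum $q$. Since $q\ge4$, we have $l\ge2$ and $i+j\le r-1$.

Take random disjoint $A,A'\subseteq\Omega$ of sizes $i$ and $j$. By (10), with positive probability the sets $A$, $A'$ and $A\cup A'$ have colors $\psi(i)$, $\psi(j)$ and $\psi(i+j)=\psi(l)$. These three colors are not all distinct, by admissibility. So $\psi$ is balanced.

**Conclusion.** By Lemma 7, $\psi$ has at most $\rho(q)$ colors. The classes of sets in (10), for $1\le j\le r-1$, partition the subsets of $W$ of sizes $1,\dots,r-1$. So at most $m\gamma J$ sets of size at most $m/3$ have a color not used by $\psi$. Therefore $a\le\rho(q)+C_0m^2\delta J$.

By (9), for large $r$ the number of colors of $\chi$ is at most
$$E+\rho(q)-\delta\Big(\frac{3E}{r+2}-C_0m^2J\Big)\le E+\rho(q).$$
Together with the reduction in Section 6.3, this proves Theorem 2. ∎
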